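\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bw}{\bigwedge}
\newcommand{\bv}{\bigvee}
\newcommand{\Ck}{\mathsf{C}^k}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\coNP}{\mathbf{coNP}}

\title{No finite schematic axiomatizations for representable posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $3\leq m,n\leq\omega$, a poset is $(m,n)$-representable if it embeds into a distributive lattice so that existing meets of fewer than $m$ elements and existing joins of fewer than $n$ elements are preserved. Egrot proved that these posets have no finite axiomatization. We show that they cannot be axiomatized by finitely many axiom \emph{schemes}, even with the help of arbitrarily many sentences of infinitary counting logic in a bounded number of variables. Relative to finite posets, an axiomatization of this kind exists if and only if $\NP=\coNP$, and there is none in which the schemes are monadic.
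\end{abstract}

\section{Introduction}

Fix cardinals $m$ and $n$ between $3$ and $\omega$, and consider the posets that embed into a distributive lattice with existing meets of size less than $m$ and existing joins of size less than $n$ preserved. Assuming choice, as we do, these are the $(m,n)$-\emph{representable} posets of Definition \ref{D:rep}. They form an elementary class \cite[Theorem 4.5]{Egr16}, for which explicit recursive axioms are given in \cite{Egr19}. The main theorem of \cite{Egr18} says that no finite set of axioms is enough. Van Alten \cite{VanA16} showed that recognizing the finite members of the class is $\NP$-complete, leaving aside the case $m=n=3$. For meet semilattices the situation is simpler. One distributive law for each size of join suffices \cite{Bal69}, although infinitely many of these laws are needed when $n=\omega$ \cite{Kea97}.

A theory with no finite axiomatization may still have a very short description. Peano arithmetic and Zermelo--Fraenkel set theory are each given by finitely many axiom schemes. Indeed, Vaught \cite{Vau67} proved that one scheme suffices for every recursively enumerable theory that directly interprets a weak set theory (see also \cite{Vis12}). The instances of a scheme have unbounded quantifier rank and use unboundedly many variables, so lower bounds on these quantities do not rule schemes out. On finite structures schemes define exactly the classes in $\coNP$, by Fagin's theorem \cite{Fag74}, and these include classes that no finite-variable logic defines, even with counting \cite{CFI92}.

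In this paper we prove that finitely many schemes cannot axiomatize the $(m,n)$-representable posets. This remains so if we add any set of sentences of infinitary counting logic in a bounded number of variables. The result applies to every class lying between the completely representable and the $(3,3)$-representable posets. It also holds relative to the $(m',n')$-representable posets, unless these are all $(m,n)$-representable already (Theorem \ref{T:main} and Corollary \ref{C:main}). The restriction to finitely many schemes cannot be dropped, as infinitely many schemes of quantifier rank $2$ do give an axiomatization.

The main step is to attach a random graph to a finite obstruction to representability. In the resulting structure, any failure of a given scheme can be converted, by deleting some vertices, into a failure of one particular instance of that scheme. Compactness can then be applied to this instance. To handle the sentences in boundedly many variables we use the construction of Cai, F\"urer and Immerman \cite{CFI92}, in the form of linear equations as in \cite{ABD09}. Our posets are kept free of unwanted joins and meets by extra bounds and twins, devices that appear in \cite{Egr16,Egr18}.

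The question of what happens over finite posets is raised at the end of \cite{Egr18}, and a connection with $\NP$ versus $\coNP$ is noted in \cite[Section 5]{Egr17}. We show that the finite version of our theorem is true for monadic schemes, and that for arbitrary schemes it is equivalent to $\NP\neq\coNP$. Along the way we obtain $\NP$-completeness for $m=n=3$, and show that the number of variables needed to define representability on posets with at most $N$ elements is $\Theta(N)$.

Section \ref{S:reps} contains the definitions and background results. In Section \ref{S:posets} we construct the posets, in Section \ref{S:result} we prove the main theorem, and in Section \ref{S:finite} we deal with finite posets.

\section{Representable posets and axiom schemes}\label{S:reps}

If $X$ is a subset of a poset, $X^\uparrow$ is the up-set it generates, and $x^\uparrow$ and $x^\downarrow$ are the principal up-set and down-set of an element $x$. The meet or join of $X$ is \emph{non-trivial} if it exists and is not a member of $X$. The \emph{height} of a poset is the number of elements in a longest chain.

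\begin{definition}[$(\alpha,\beta)$-representable]\label{D:rep}
For cardinals $\alpha,\beta\geq 2$, a poset is $(\alpha,\beta)$-representable if it has an order embedding into a powerset algebra that takes existing meets of fewer than $\alpha$ elements to intersections, and existing joins of fewer than $\beta$ elements to unions. Writing $C$ in place of $\alpha$ or $\beta$ removes the corresponding restriction on size. The $(C,C)$-representable posets are called \emph{completely representable}.
\end{definition}

\begin{definition}[$(\alpha,\beta)$-filter]
An $(\alpha,\beta)$-filter is an up-set that is closed under existing meets of fewer than $\alpha$ elements, and whose complement is closed under existing joins of fewer than $\beta$ elements. The symbol $C$ is used as above.
\end{definition}

The following is \cite[Theorem 2.7]{Egr16}, together with the remark after its proof. See also \cite[Theorem 2.4]{Egr19}.

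\begin{theorem}\label{T:rep}
A poset is $(\alpha,\beta)$-representable if and only if, whenever $x\not\leq y$, some $(\alpha,\beta)$-filter contains $x$ and omits $y$. Here either of $\alpha$ and $\beta$ may be $C$.
\end{theorem}

Throughout, \emph{definable} means first-order definable with parameters.

\begin{definition}[Scheme]
A scheme is a first-order sentence $\sigma$ that may contain additional relation symbols, called \emph{letters}. An \emph{instance} of $\sigma$ is obtained by substituting formulas of the original language, possibly with extra free variables, for the letters, and taking the universal closure. A structure \emph{satisfies} the scheme if it satisfies every instance, that is, if $\sigma$ is true whenever the letters are interpreted by definable relations. A scheme is \emph{monadic} if its letters are unary.
\end{definition}

An ordinary sentence is a scheme without letters, and finitely many schemes can be combined into one by conjunction.

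Let $\Ck$ be the logic with $k$ variables, arbitrary conjunctions and disjunctions, and the quantifiers `there are at least $i$' for $i<\omega$. We write $A\equiv^k B$ if $A$ and $B$ satisfy the same sentences of $\Ck$. We will use Hella's bijective game \cite{Hel96}, which is played on $A$ and $B$ with $k$ pairs of pebbles. In each round $\forall$ lifts a pair of pebbles, $\exists$ chooses a bijection $f:A\to B$, and $\forall$ places the pair on $x$ and $f(x)$ for an $x$ of his choice. Player $\exists$ wins if the pebbled pairs always form a partial isomorphism. If she has a winning strategy then $A\equiv^k B$, and for finite structures the converse holds.

\begin{definition}[Finite type]
A theory has \emph{finite type} if it consists of finitely many schemes together with a set of sentences of $\Ck$, for a single $k<\omega$. It is \emph{monadic} if its schemes are.
\end{definition}

We also need a simple kind of interpretation. We say that $B$ is \emph{built from} $A$ if it is given by a recipe of the following form. Each element of $B$ carries one of finitely many \emph{labels}, and has one or more \emph{names}, which are tuples of at most three elements of $A$. The length of these names and their number, which is finite, depend only on the label. For each choice of labels, quantifier-free formulas say which tuples are names, when two names belong to the same element, and when the named elements stand in each relation of $B$. Elements named by the empty tuple are called \emph{fixed}. The next lemma is standard.

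\begin{lemma}\label{L:built}
If $B$ and $B'$ are built from $A$ and $A'$ by the same recipe, and $A\equiv^{3k}A'$, then $B\equiv^k B'$.
\end{lemma}
\begin{proof}
Translate formulas by replacing each variable with three, and splitting each quantifier into cases according to the label. Counting elements with a given label amounts to counting their names. Tuples can be counted without further variables, since at least $i$ tuples $(x,\bar y)$ satisfy $\phi$ exactly when
\[\sum_{l=1}^i\big|\{x:\text{at least $l$ tuples $\bar y$ satisfy }\phi(x,\bar y)\}\big|\geq i.\qedhere\]
\end{proof}

\section{Posets from systems of triples}\label{S:posets}

In this section $m$ and $n$ are finite and at least $3$. We encode the following combinatorial problem in posets of height $2$.

\begin{definition}[System]
A system $S$ consists of a simple graph $(W,\sim)$, a partition of $W$ into sets $W^+$ and $W^-$, and a set $T$ of ordered triples of vertices, such that no vertex occurs twice in one triple or occurs in two triples. A \emph{conflict} is an edge with one end in $W^+$ and the other in $W^-$. A \emph{solution} is a set of vertices that meets every triple and does not contain both ends of any conflict.
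\end{definition}

Systems may be infinite, and we regard them as first-order structures with universe $W$. To construct the poset $P(S)$, fix a set $D$ of size $n-3$ and a set $U$ of size $m-3$. Let $\Lambda$ range over the subsets of $\{0,1,2,3\}\cup D$ that include neither $\{0,1\}\cup D$ nor $\{2,3\}\cup D$. Let $\Delta$ range over the proper subsets of $\{+,-\}\cup U$. The elements of $P(S)$, all taken to be distinct, are as follows.
\begin{itemize}
\item The \emph{lower} elements are $p$, the members of $D$, the edges of $S$, four elements $t_0,t_1,t_2,t_3$ for each $t\in T$, and two elements $c_\Delta,c'_\Delta$ for each $\Delta$.
\item The \emph{upper} elements are $q$, the members of $U$, the vertices of $S$, two elements $j_t,j'_t$ for each $t\in T$, and two elements $b_\Lambda,b'_\Lambda$ for each $\Lambda$.
\end{itemize}
Some elements have a \emph{mark}. The mark of $t_i$ is $i$, the mark of a vertex is its sign, and each member of $D\cup U$ is its own mark. All other elements are unmarked. The strict order consists of exactly the following comparisons.
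\begin{enumerate}
\item For $t=(w_1,w_2,w_3)\in T$, we have $p,t_0,t_1<j_t$ and $t_0,t_2,t_3<j'_t$, and $t_i<w_i$ for $i=1,2,3$.
\item For each edge $e=\{v,w\}$, we have $e<v,w,q$.
\item Each member of $D$ is below $q$ and every $j_t$ and $j'_t$. Each member of $U$ is above $p$ and every edge.
\item A lower element is below $b_\Lambda$ and $b'_\Lambda$ if it is unmarked or its mark is in $\Lambda$.
\item An upper element is above $c_\Delta$ and $c'_\Delta$ if it is unmarked or its mark is in $\Delta$.
\end{enumerate}
Every comparison goes from a lower element to an upper one, so $P(S)$ is a poset of height $2$. It has no top or bottom, and $p\not\leq q$. For $t\in T$, and for a conflict $e=\{v,w\}$, define
\[I(j_t)=\{t_0,t_1\}\cup D,\qquad I(j'_t)=\{t_2,t_3\}\cup D,\qquad I(e)=\{v,w\}\cup U.\]
The first two sets have $n-1$ elements, and the third has $m-1$.

\begin{lemma}\label{L:joins}
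If $z$ is $j_t$ or $j'_t$ then $z=\bv I(z)$. Every non-trivial join $\bv X$ in $P(S)$ is such a $z$, with $I(z)\subseteq X$. Similarly, if $e$ is a conflict then $e=\bw I(e)$, and every non-trivial meet $\bw X$ is a conflict $e$ with $I(e)\subseteq X$.
\end{lemma}
\begin{proof}
A set $X$ has a non-trivial join exactly when it consists of at least two lower elements and has a unique upper bound. In that case the marks occurring in $X$ include $\{0,1\}\cup D$ or $\{2,3\}\cup D$, as otherwise some $b_\Lambda$ and $b'_\Lambda$ would both be upper bounds.

Now let $X$ be any set of lower elements whose marks include one of these two sets. No $b_\Lambda$ or $b'_\Lambda$ is above $X$. Also, $X$ contains two elements with marks in $\{0,1,2,3\}$, while each member of $W\cup U\cup\{q\}$ is above at most one such element. So every upper bound of $X$ has the form $j_t$ or $j'_t$. The marked elements below $j_t$ are those of $I(j_t)$, and the marked elements below $j'_t$ are those of $I(j'_t)\cup\{t_0\}$. In either case an upper bound $z$ satisfies $I(z)\subseteq X$. Taking $X=I(j_t)$ or $X=I(j'_t)$, we also see that these sets have unique upper bounds.

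Dually, if $X$ has a non-trivial meet then every member of $\{+,-\}\cup U$ occurs as a mark in $X$. Any set of upper elements with this property includes $U$ and contains vertices $v\in W^+$ and $w\in W^-$. It is not above any $c_\Delta$ or $c'_\Delta$, and the only other element that can be below both $v$ and $w$ is the edge $\{v,w\}$. The claims about meets follow.
\end{proof}

It follows that the $(m,n)$-filters and the $(C,C)$-filters of $P(S)$ are the same. We simply call them \emph{filters}. They are the up-sets $\Gamma$ satisfying the following conditions.
\begin{itemize}
\item[(J)] If $z\in\Gamma$ has the form $j_t$ or $j'_t$, then $I(z)\cap\Gamma\neq\emptyset$.
\item[(M)] If $e$ is a conflict and $I(e)\subseteq\Gamma$, then $e\in\Gamma$.
\end{itemize}

\begin{corollary}\label{C:small}
$P(S)$ is both $(m-1,C)$-representable and $(C,n-1)$-representable.
\end{corollary}
\begin{proof}
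No set of fewer than $m-1$ elements has a non-trivial meet, so the complement of each $y^\downarrow$ is an $(m-1,C)$-filter. Dually, each $x^\uparrow$ is a $(C,n-1)$-filter. Now apply Theorem \ref{T:rep}.
\end{proof}

\begin{lemma}\label{L:pairs}
If $x\not\leq y$ in $P(S)$ and $(x,y)\neq(p,q)$, then some filter contains $x$ and omits $y$.
\end{lemma}
\begin{proof}
Suppose first that $x$ is not $p$, nor any $c_\Delta$ or $c'_\Delta$. If $x$ is not of the form $t_0$, $j_t$ or $j'_t$, then $x^\uparrow$ satisfies (J), and so is a filter. If $x=t_0$ then $j'_t\not\leq y$, so there is $z\in I(j'_t)$ with $z\not\leq y$. The up-set $\{t_0,z\}^\uparrow$ omits $y$ and satisfies (J). It satisfies (M) because it contains at most one vertex. If $x$ is $j_t$ or $j'_t$, then some $x'\in I(x)$ is not below $y$, and the previous cases apply to $x'$.

Suppose next that $y$ is not $q$, nor any $b_\Lambda$ or $b'_\Lambda$. If $y$ is not a conflict, then $y\in I(e)$ for every conflict $e\leq y$. So the complement of $y^\downarrow$ satisfies (M), and is a filter. If $y$ is a conflict, then some $y'\in I(y)$ is not above $x$, and we use the complement of $(y')^\downarrow$.

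In the remaining cases $x$ and $y$ are unmarked, and rules 4 and 5 give $x<y$ unless $(x,y)=(p,q)$.
\end{proof}

\begin{proposition}\label{P:solve}
If $S$ has a solution then $P(S)$ is completely representable. Otherwise $P(S)$ is not $(m,n)$-representable.
\end{proposition}
\begin{proof}
By Theorem \ref{T:rep} and Lemma \ref{L:pairs}, it is enough to show that $S$ has a solution if and only if some filter contains $p$ and omits $q$.

Let $\Gamma$ be such a filter. It includes $U$, and it contains no edge and no member of $D$. For each $t\in T$ we have $j_t\in\Gamma$, so $t_0$ or $t_1$ is in $\Gamma$. If $t_0\in\Gamma$ then $j'_t\in\Gamma$, so $t_2$ or $t_3$ is in $\Gamma$. Thus $\Gamma\cap W$ meets every triple, and by (M) it is a solution.

Conversely, let $Y$ be a solution. Let $Z$ consist of $p$ and, for each triple $t=(w_1,w_2,w_3)$, those $t_i$ with $w_i\in Y$, together with $t_0$ if $w_1\notin Y$. Then $Z^\uparrow$ omits $q$. It satisfies (M), since all its vertices are in $Y$. It contains $t_0$ or $t_1$ for every $t$, and if it contains $t_0$ then it contains $t_2$ or $t_3$. So it also satisfies (J).
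\end{proof}

The poset $P(S)$ is built from $S$. A vertex is its own name, an edge $\{v,w\}$ has the two names $(v,w)$ and $(w,v)$, the elements $t_i,j_t,j'_t$ are named by $t$, and the finitely many other elements are fixed. To transfer schemes we need to be able to reverse this.

\begin{lemma}\label{L:transfer}
For every scheme $\sigma$ in the language of posets there is a scheme $\sigma^\dagger$ in the language of systems such that, for all $S$, the poset $P(S)$ satisfies $\sigma$ if and only if $S$ satisfies $\sigma^\dagger$.
\end{lemma}
\begin{proof}
Use the fixed elements as parameters in $P(S)$, and let $x$ be any other element. Then $x\in W^+$ if and only if $x$ is above $c_{\{+\}}$ and not above $c_\emptyset$, and similarly for $W^-$. Also, $x$ has mark $i\in\{0,1,2,3\}$ if and only if it is below $b_{\{i\}}$ and not below $b_\emptyset$. It is an edge if $x<q$, it is some $j_t$ if $x>p$, and in the remaining case it is some $j'_t$. The ends of an edge are the vertices above it. From any one of $t_0,t_1,t_2,t_3,j_t,j'_t$ we can define the other five, and the entries of $t$, by following the comparisons in rule 1. So the system $S$, and the relation between elements and their names, are definable in $P(S)$.

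Consequently a relation on $P(S)$ is definable if and only if, for each tuple of labels, the corresponding relation on names is definable in $S$. For each letter $X$ of $\sigma$ and each tuple $\bar\lambda$ of labels of the appropriate length, introduce a letter $X_{\bar\lambda}$. Obtain $\sigma^\dagger$ by translating $\sigma$ into a statement about names, reading $X(\bar x)$ as `some names for $\bar x$ satisfy $X_{\bar\lambda}$', where $\bar\lambda$ lists the labels of $\bar x$. Definable values for the letters $X_{\bar\lambda}$ produce a definable value for $X$, and every definable value for $X$ arises in this way.
\end{proof}

Our finite systems will come from \emph{3-CNF formulas}. We view such a formula $\Phi$ as a finite non-empty structure whose elements are the literals on its variables. It has a binary relation of complementation, and a ternary relation whose members are the clauses. Literals may be repeated in a clause.

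The system $S(\Phi)$ has a triple of positive vertices for each clause $(\ell_1,\ell_2,\ell_3)$, and these vertices \emph{carry} the literals $\ell_1,\ell_2,\ell_3$. It has a triple of negative vertices for each literal $\ell$, and these carry $\ell,\neg\ell,\neg\ell$. Two vertices are adjacent when they have opposite signs and carry complementary literals. Thus $S(\Phi)$ is built from $\Phi$. Each positive vertex has three neighbours, so the size of $P(S(\Phi))$ is linear in the number of literals and clauses of $\Phi$.

\begin{lemma}\label{L:sat}
$S(\Phi)$ has a solution if and only if $\Phi$ is satisfiable.
\end{lemma}
\begin{proof}
Given a satisfying assignment, the vertices carrying true literals form a solution. Given a solution $Y$, choose for each variable $x$ a vertex of $Y$ in the triple of the literal $x$, and make the literal it carries true. No positive vertex of $Y$ carries a false literal, since it would be in conflict with one of the chosen vertices. So every clause is satisfied.
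\end{proof}

\section{Non-axiomatizability by schemes}\label{S:result}

Call a system \emph{full} if it is finite and non-empty and every vertex occurs in a triple. Each $S(\Phi)$ is full. We extend a full system $S$, with vertex set $W$, to a countable system $S^*$. For each $w\in W$ add a countably infinite set $A_w$ of \emph{new} vertices, and let $A$ be the disjoint union of these sets. The new vertices are positive and occur in no triple. The only neighbour in $W$ of a vertex $x\in A_w$ is $w$, which we denote by $\pi(x)$. The edges within $A$ are chosen so that the following holds.
\begin{itemize}
\item[(E)] For each $w\in W$ and all disjoint finite $Y,Z\subseteq A$, infinitely many members of $A_w$ are adjacent to every vertex of $Y$ and to no vertex of $Z$.
\end{itemize}
Choosing these edges independently with probability $1/2$ gives (E) almost surely. As there are no new triples, $S^*$ has a solution if and only if $S$ does.

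Let $F$ be a finite set of vertices with $W\subseteq F$. Two tuples $\bar x$ and $\bar y$ are \emph{alike over} $F$ if fixing $F$ and sending each $x_i$ to $y_i$ gives a well-defined isomorphism between the induced graphs on $F\cup\bar x$ and $F\cup\bar y$. Such an isomorphism respects $\pi$, so by (E) and a back-and-forth argument it extends to an automorphism of $S^*$.

The next lemma is the key to the proof. Its point is that $\theta$ depends neither on $S$ nor on the formulas defining the relations $X_i$.

\begin{lemma}\label{L:uniform}
For all $a,k\geq 1$ there is a first-order formula $\theta(x_1,\ldots,x_a,\bar z)$ with the following property. Let $S$ be a full system, and let $X_1,\ldots,X_l$ be definable $a$-ary relations on $S^*$. Then there is a substructure $M$ of $S^*$, containing $W$, such that:
\begin{enumerate}
\item Each $X_i\cap M^a$ is defined in $M$ by $\theta$, for suitable values of $\bar z$.
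\item $(S^*,X_1,\ldots,X_l)$ and $(M,X_1\cap M^a,\ldots,X_l\cap M^a)$ satisfy the same first-order sentences with at most $k$ variables.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F$ be a finite set containing $W$ and the parameters used to define the $X_i$. Automorphisms that fix $F$ pointwise preserve each $X_i$, and there are only finitely many $a$-tuples up to likeness over $F$. So there are finite relations $R_i\subseteq X_i$ such that
\begin{equation}\label{E:alike}
\bar x\in X_i\iff \bar x\text{ is alike over $F$ to some member of }R_i.
\end{equation}

We first code the $R_i$ by finite sets of new vertices. Let $B$ be the set of new vertices that belong to $F$ or occur in some $R_i$. For each $i$ and each $\bar r\in R_i$, choose vertices $y_0,y_1,\ldots,y_a\in A\setminus B$. By (E), we can make all these choices distinct and arrange the following.
\begin{itemize}
\item The only edges between chosen vertices are those from each $y_0$ to its own $y_1,\ldots,y_a$.
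\item If $1\leq s\leq a$ and $r_s\in A$, then $r_s$ is the only neighbour of $y_s$ in $B$.
\item If $1\leq s\leq a$ and $r_s\in W$, then $y_s$ has no neighbour in $B$, and $\pi(y_s)=r_s$.
\end{itemize}
Let $Y_{i,s}$ be the set of vertices chosen as $y_s$ for the members of $R_i$. Say that $y$ \emph{points to} $x$ if either $x$ is a neighbour of $y$ in $B$, or $y$ has no neighbour in $B$ and $x=\pi(y)$. Then
\begin{equation}\label{E:code}
\bar r\in R_i\iff\exists y_0\in Y_{i,0}\cdots\exists y_a\in Y_{i,a}\ \bw_{s=1}^a(y_0\sim y_s\text{ and $y_s$ points to }r_s).
\end{equation}

Let $K\subseteq A$ be the union of $B$ and all the $Y_{i,s}$. This is a finite set, so by (E) there are distinct $z_1,\ldots,z_k\in A\setminus K$, each adjacent to every vertex of $K$. Obtain $M$ from $S^*$ by deleting every vertex of $A\setminus K$ that is adjacent to all of $z_1,\ldots,z_k$. Then $M$ includes $W\cup K$, and, as there are no loops, it contains $z_1,\ldots,z_k$.

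To prove 1, note that $W$ is definable in $M$ as the set of vertices that occur in triples, and so $\pi$ is definable too. The set $K$ is defined in $M$ as the set of common neighbours of $z_1,\ldots,z_k$ outside $W$. Moreover, every $K'\subseteq K$ is the set of neighbours in $K$ of a single vertex of $M$. Indeed, (E) provides a new vertex with exactly these neighbours in $K$ that is not adjacent to $z_1$, and such a vertex is not deleted. So $F\cap A$, $B$ and $Y_{i,0},\ldots,Y_{i,a}$ can each be defined using $z_1,\ldots,z_k$ and one further parameter. Substituting these definitions into \eqref{E:alike} and \eqref{E:code} gives a formula $\theta$ that depends only on $a$ and $k$.

To prove 2, let $\bar u$ be a tuple of fewer than $k$ elements of $M$, and let $v$ be a deleted vertex. Some $z_s$ does not occur in $\bar u$, and this $z_s$ is not in $F$. By (E), there is $v'\in A_{\pi(v)}\setminus(F\cup\bar u)$ that has the same neighbours as $v$ in $F\cup\bar u$ and is not adjacent to $z_s$. Then $v'\in M$, and $(\bar u,v)$ and $(\bar u,v')$ are alike over $F$. So an automorphism of $(S^*,X_1,\ldots,X_l)$ fixes $\bar u$ and moves $v$ into $M$. Thus any existential formula with at most $k$ variables that is true of a tuple from $M$ has a witness in $M$. By induction on formulas with at most $k$ variables, as in the Tarski--Vaught test, the two structures agree on all such formulas at tuples from $M$.
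\end{proof}

For $s\geq 1$, let $\psi_s$ say that, given any $s$ triples, we can choose an entry from each so that no two chosen vertices form a conflict. This is a first-order sentence with $3s$ variables. By propositional compactness, a system has a solution if and only if it satisfies every $\psi_s$.

\begin{proposition}\label{P:scheme}
Let $\tau$ be a scheme that is satisfied by every system with a solution. Then there is $s$ such that $S^*$ satisfies $\tau$ whenever $S$ is a full system and $S\models\psi_s$.
\end{proposition}
\begin{proof}
By adding dummy arguments, we may assume that the letters $X_1,\ldots,X_l$ of $\tau$ all have the same arity $a\geq 1$. Suppose $\tau$ has at most $k$ variables, and take $\theta$ from Lemma \ref{L:uniform}. Let $\tau_0$ be the instance of $\tau$ obtained by substituting $\theta(\bar x,\bar z_i)$ for $X_i(\bar x)$, with disjoint tuples of variables $\bar z_i$. Then $\tau_0$ holds in every system that satisfies all the $\psi_s$. Being a system is a first-order property, and $\psi_{s+1}$ implies $\psi_s$. So, by compactness, there is a single $s$ such that $\tau_0$ holds in every system satisfying $\psi_s$.

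Let $S\models\psi_s$ be full. Interpret the letters by any definable relations on $S^*$, and let $M$ be given by Lemma \ref{L:uniform}. Since $M$ contains $S$ and has the same triples, it satisfies $\psi_s$, and therefore $\tau_0$. By part 1 of the lemma, $\tau$ is true in $M$ for the restricted relations. By part 2, it is true in $S^*$ for the original ones.
\end{proof}

We must also check that passing from $S$ to $S^*$ gives no extra information to sentences with few variables.

\begin{lemma}\label{L:star}
If $S_0$ and $S_1$ are full and $S_0\equiv^k S_1$, then $S_0^*\equiv^k S_1^*$.
\end{lemma}
\begin{proof}
Extend $\pi$ by the identity on the original vertices. Player $\exists$ maintains a partial isomorphism that matches new vertices with new vertices and original vertices with original vertices, and whose image under $\pi$ is a winning position for her in the game on $S_0$ and $S_1$.

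When $\forall$ lifts a pair of pebbles, her strategy in the latter game gives a bijection $f:S_0\to S_1$. This agrees with the images of the remaining pebbles, as otherwise she would lose at once. She extends $f$ by mapping each $A_w$ onto $A_{f(w)}$. Pebbled vertices go to their partners, and every other vertex goes to one with the corresponding neighbours among the pebbled new vertices. This is possible because, by (E), each pattern of neighbours occurs countably infinitely often on both sides. Edges between new and original vertices are determined by $\pi$, so her condition is maintained wherever $\forall$ plays.
\end{proof}

The following is a version of the theorem of Cai, F\"urer and Immerman \cite{CFI92} (see also \cite{ABD09}). We include the proof for our presentation of formulas as structures.

\begin{lemma}\label{L:CFI}
For each $k\geq1$ there are 3-CNF formulas $\Phi_0\equiv^k\Phi_1$, with $O(k)$ literals and clauses, such that $\Phi_0$ is satisfiable and $\Phi_1$ is not.
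\end{lemma}
\begin{proof}
There is $\varepsilon>0$ such that, for every large even $h$, some simple cubic graph $H$ on $h$ vertices has at least $\varepsilon|X|$ edges leaving each set $X$ of at most $h/2$ vertices \cite{Bol88}. Choose such an $H$ with $h=O(k)$ and $k<\varepsilon h/2$. Deleting at most $k$ edges leaves a \emph{large} component, with more than $h/2$ vertices. Otherwise, summing over the components would show that at least $\varepsilon h/2$ edges had been deleted.

Take a variable $x_e$ with values in $\mathbb F_2$ for each edge $e$, and write $(e,a)$ for the literal $x_e=a$. Fix a vertex $v_0$, let $\chi_0$ be the zero function on the vertices, and let $\chi_1$ be the indicator function of $v_0$. For each vertex $v$, list its edges as $e_1,e_2,e_3$, and give $\Phi_i$ the clauses
\[\big((e_1,a_1),(e_2,a_2),(e_3,a_3)\big)\quad\text{with } a_1+a_2+a_3=\chi_i(v).\]
Together these clauses say that $x_{e_1}+x_{e_2}+x_{e_3}=\chi_i(v)$. The zero assignment satisfies $\Phi_0$, while adding all the equations for $\Phi_1$ gives $0=1$.

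Player $\exists$ maintains a function $f$ from the edges to $\mathbb F_2$, and a vertex $v$ in the large component left by deleting the edges whose literals are pebbled. She ensures that a pebble on $(e,a)$ is paired with one on $(e,a+f(e))$, and that $\sum_{e\ni u}f(e)=\chi_1(u)$ holds exactly for the vertices $u\neq v$. Initially $f=0$ and $v=v_0$. Translation by $f$ preserves complementation, and matches the clauses of $\Phi_0$ and $\Phi_1$ at every vertex except $v$. Some edge at $v$ is unpebbled, so the pebbles form a partial isomorphism.

Suppose $\forall$ lifts a pair, leaving the set $Z$ of edges pebbled. For each edge $e$, choose a path in $H-Z$ from $v$ to a vertex $v_e$ in the large component of $H-(Z\cup\{e\})$. Let $f_e$ be the sum of $f$ and the indicator function of this path. Player $\exists$ plays the bijection $(e,a)\mapsto(e,a+f_e(e))$. If $\forall$ then pebbles $(e,a)$, she continues with $f_e$ and $v_e$.
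\end{proof}

\begin{theorem}\label{T:main}
Let $3\leq m,n<\omega$, and let $\Sigma$ be a theory of finite type that holds in every completely representable poset of height $2$. Then $\Sigma$ holds in some countable poset of height $2$ that is $(m-1,C)$-representable and $(C,n-1)$-representable, but not $(m,n)$-representable.
\end{theorem}
\begin{proof}
We may suppose that $\Sigma$ consists of one scheme $\sigma$ and a set of sentences of $\Ck$. By Proposition \ref{P:solve} and Lemma \ref{L:transfer}, every system with a solution satisfies $\sigma^\dagger$. Let $s$ be given by Proposition \ref{P:scheme} for $\sigma^\dagger$, and let $r=3\max(k,s)$. By Lemmas \ref{L:CFI}, \ref{L:built} and \ref{L:sat}, there are full systems $S_0\equiv^r S_1$ such that $S_0$ has a solution and $S_1$ does not. Let $P=P(S_1^*)$.

Since $S_0\models\psi_s$, we have $S_1\models\psi_s$. So $S_1^*$ satisfies $\sigma^\dagger$, and $P$ satisfies $\sigma$. By Lemmas \ref{L:star} and \ref{L:built} we have $P\equiv^k P(S_0^*)$. The latter poset is completely representable, so $P$ also satisfies the rest of $\Sigma$. As $S_1^*$ has no solution, Proposition \ref{P:solve} and Corollary \ref{C:small} complete the proof.
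\end{proof}

\begin{corollary}\label{C:main}
Let $3\leq m,n,m',n'\leq\omega$.
\begin{enumerate}
\item No theory of finite type axiomatizes a class that lies between the completely representable and the $(3,3)$-representable posets. In particular, finitely many schemes cannot axiomatize the $(m,n)$-representable posets.
\item A theory of finite type axiomatizes $(m,n)$-representability relative to the $(m',n')$-representable posets if and only if $m\leq m'$ and $n\leq n'$.
\end{enumerate}
\end{corollary}
\begin{proof}
For 1, apply Theorem \ref{T:main} to the pair $(3,3)$. For 2, the empty theory works if $m\leq m'$ and $n\leq n'$. Any relative axiomatization holds in all completely representable posets, so if $m'<m$ we get a contradiction by applying the theorem to $(m'+1,3)$. If $n'<n$ we use $(3,n'+1)$.
\end{proof}

Finiteness of the set of schemes cannot be replaced by bounds on their arity, quantifier rank and number of variables. To see this, let $m,n\leq\omega$. By propositional compactness, if no $(m,n)$-filter contains $x_1$ and omits $x_2$, then this is already forced by a finite list of comparisons, meets and joins among some elements $x_1,\ldots,x_r$. For each such list, take the scheme saying that if $X_1,\ldots,X_r$ are singletons whose elements satisfy the list, then the first element is below the second. By Theorem \ref{T:rep}, these monadic schemes axiomatize the $(m,n)$-representable posets. They need only two variables and quantifier rank $2$. For example, $x_i=\bw_{j\in J}x_j$ is expressed by
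\[\forall y\Big(\exists x\big(X_i(x)\wedge y\leq x\big)\leftrightarrow\bw_{j\in J}\exists x\big(X_j(x)\wedge y\leq x\big)\Big).\]

\section{Finite posets}\label{S:finite}

The poset in Theorem \ref{T:main} is infinite, and we now ask when it can be made finite. We start with two direct consequences of the construction.

\begin{proposition}\label{P:NP}
For all $3\leq m,n\leq\omega$, including $m=n=3$, deciding whether a finite poset is $(m,n)$-representable is $\NP$-complete. It is $\NP$-hard even for posets of height $2$.
\end{proposition}
\begin{proof}
Carry out the construction of Section \ref{S:posets} for the pair $(3,3)$. Then $P(S(\Phi))$ is completely representable if $\Phi$ is satisfiable, and is not $(3,3)$-representable otherwise. This proves hardness.

For membership in $\NP$, guess a filter for each pair $x\not\leq y$. Closure under meets of bounded size can be checked directly. An up-set $\Gamma$ is closed under all existing meets exactly when no $z\notin\Gamma$ is the meet of $\Gamma\cap z^\uparrow$, which can also be checked in polynomial time. Joins are dual.
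\end{proof}

\begin{proposition}\label{P:linear}
Let $3\leq m,n\leq\omega$. The least $k$ such that a sentence of $\Ck$ defines $(m,n)$-representability among the posets with at most $N$ elements is $\Theta(N)$.
\end{proposition}
\begin{proof}
Each such poset can be described up to isomorphism with $N+1$ variables, which gives the upper bound. For the lower bound, take $\Phi_0\equiv^{9k}\Phi_1$ from Lemma \ref{L:CFI}, and again use the construction for $(3,3)$. The posets $P(S(\Phi_0))$ and $P(S(\Phi_1))$ have $O(k)$ elements, and are $\equiv^k$-equivalent by two applications of Lemma \ref{L:built}. Only the first is $(m,n)$-representable.
\end{proof}

For monadic schemes we will use the edge-switching argument of Fagin, Stockmeyer and Vardi \cite{FSV95}. Related lower bounds for other $\coNP$-complete problems appear in \cite{Cos93}. The argument rests on Hanf's theorem, in the following form \cite{FSV95}. Say that two elements of a finite relational structure are adjacent if they occur together in a tuple of some relation. If there is a bijection between two such structures under which corresponding elements have isomorphic pointed neighbourhoods of radius $3^r$, then the structures satisfy the same first-order sentences of quantifier rank at most $r$.

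\begin{theorem}\label{T:finite}
Let $3\leq m,n<\omega$, and let $\Sigma$ be a theory of finite type that holds in every finite completely representable poset of height $2$. Suppose that $\Sigma$ is monadic, or that $\NP\neq\coNP$. Then $\Sigma$ holds in some finite poset of height $2$ that is $(m-1,C)$-representable and $(C,n-1)$-representable, but not $(m,n)$-representable.
\end{theorem}
\begin{proof}
Given 3-CNF formulas $\Phi$ and $\Psi$, taken to have disjoint variables, define $\Phi\oplus\Psi$ using a new variable $y$ and a new variable $z_\kappa$ for each clause $\kappa$. Each clause $\kappa=(\ell_1,\ell_2,\ell_3)$ of $\Phi$ is replaced by $(y,\ell_1,z_\kappa)$ and $(\neg z_\kappa,\ell_2,\ell_3)$. The clauses of $\Psi$ are treated in the same way, with $\neg y$ in place of $y$. Then $\Phi\oplus\Psi$ is satisfiable if and only if $\Phi$ or $\Psi$ is.

Let $Q(\Phi,\Psi)=P(S(\Phi\oplus\Psi))$. If $\Psi$ is held constant, this poset is built from $\Phi$, and each element that is not fixed has a unique name, which is a literal or a clause of $\Phi$. (An edge of the system is determined by its positive end and the position of its negative end in a triple.) The same is true with the roles of $\Phi$ and $\Psi$ exchanged.

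Suppose $\Sigma$ consists of a scheme $\sigma$ and a set of sentences of $\Ck$. By Lemma \ref{L:CFI}, choose $\Psi_0\equiv^{3k}\Psi_1$ with only $\Psi_0$ satisfiable. For every $\Phi$ we have $Q(\Phi,\Psi_1)\equiv^k Q(\Phi,\Psi_0)$, and the latter is completely representable. So $Q(\Phi,\Psi_1)$ satisfies all the $\Ck$ sentences in $\Sigma$. By Proposition \ref{P:solve} and Corollary \ref{C:small}, it is enough to find an unsatisfiable $\Phi$ such that $Q(\Phi,\Psi_1)$ satisfies $\sigma$.

Suppose there is none. Every relation on a finite structure is definable, so
\begin{equation}\label{E:unsat}
\Phi\text{ is unsatisfiable}\iff\text{some values for the letters falsify $\sigma$ in }Q(\Phi,\Psi_1).
\end{equation}
This puts unsatisfiability in $\NP$, so $\NP=\coNP$. It remains to derive a contradiction when $\sigma$ is monadic.

In that case, values for the letters amount to values on the fixed elements, together with a colouring of the literals and clauses of $\Phi$. The number of colours does not depend on $\Phi$. For each of the finitely many choices on the fixed elements, $\sigma$ translates into a first-order sentence about the coloured formula. Let $r\geq1$ bound the quantifier ranks of these sentences, and put $L=3^{r+1}$. For a number $h$ to be chosen, let $\Phi$ have the clauses
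\[x_{i,l}\to x_{i,l+1},\qquad v_{i-1}\to(v_i\vee x_{i,0}),\qquad v_{i-1}\to(v_i\vee\neg x_{i,2L}),\]
for $1\leq i\leq h$ and $0\leq l<2L$, together with the clauses $v_0$ and $\neg v_h$. Short clauses are padded by repeating their last literal. In a satisfying assignment some $i$ would have $v_{i-1}$ true and $v_i$ false. Then $x_{i,0}$ would be true and $x_{i,2L}$ false, contradicting the $i$th chain of implications. So $\Phi$ is unsatisfiable, and by \eqref{E:unsat} some values for the letters falsify $\sigma$.

If $h$ exceeds the number of ways of colouring one chain, then two chains, with indices $i\neq i'$ say, are coloured identically. Form $\Phi'$ by replacing their implications from position $L$ to position $L+1$ with
\[x_{i,L}\to x_{i',L+1}\quad\text{and}\quad x_{i',L}\to x_{i,L+1},\]
keeping the same colour. A neighbourhood of radius $3^r$ that reaches the changed clauses lies within a single chain, and the four chains involved, old and new, are coloured identically. So each literal has isomorphic neighbourhoods in the two coloured formulas. By Hanf's theorem, $\sigma$ is also falsified in $Q(\Phi',\Psi_1)$.

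However, $\Phi'$ is satisfiable. Make $x_{i,l}$ true for $l\leq L$, make $x_{i',l}$ true for $l>L$, make $v_0,\ldots,v_{i-1}$ true, and make all other variables false. This contradicts \eqref{E:unsat}.
\end{proof}

\begin{corollary}\label{C:finite}
Let $3\leq m,n\leq\omega$. Relative to the class of finite posets, $(m,n)$-representability is not axiomatized by any monadic theory of finite type. Moreover, the following are equivalent:
\begin{enumerate}
\item It is axiomatized relative to finite posets by a single scheme.
\item It is axiomatized relative to finite posets by a theory of finite type.
\item $\NP=\coNP$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first claim and $2\implies3$ follow from Theorem \ref{T:finite} for the pair $(3,3)$, and $1\implies2$ is immediate. If $\NP=\coNP$, then the finite $(m,n)$-representable posets form a class in $\coNP$, by Proposition \ref{P:NP}. Fagin's theorem \cite{Fag74} says that the isomorphism-closed classes of finite structures in $\NP$ are those defined by existential second-order sentences. So our class is defined by a sentence $\forall\bar X\sigma$ with $\sigma$ first-order. On finite structures this sentence is equivalent to the scheme $\sigma$.
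\end{proof}

Theorem \ref{T:main} is unconditional, as is the monadic case of Theorem \ref{T:finite}. For arbitrary schemes over finite posets we have only a conditional result, and Corollary \ref{C:finite} shows that removing the condition is the same problem as separating $\NP$ from $\coNP$.

\end{document}
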